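# Polymer adsorption on a fractal substrate: exact crossover exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a flexible polymer grafted to a planar critical percolation cluster, which attracts the monomers and can be crossed only through its holes. For weak excluded volume, and chain lengths that include arbitrarily strong swelling, we prove that attraction and obstruction cancel at the adsorption point. There the chain asymptotically has the partition function and the large-scale conformations of a free coil. Together with the standard scaling laws of the free coil and of percolation, this gives the crossover exponent $\phi_s^{p_c}=1-53\nu/48=0.3511950(4)$, in place of the numerical estimate $0.425\pm0.009$. For an ideal chain the value is $43/96$. The transfer to strictly self-avoiding walks rests on universality, which we support by a stability analysis but do not prove. We also show why the specific-heat maximum, used for the earlier estimate, cannot measure an exponent below $1/2$.

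## I. Introduction

Adhesion, colloid stabilization and the binding of biopolymers to membranes all depend on how a long chain trades entropy against contact energy. A chain grafted to an attractive substrate becomes adsorbed below a temperature $T_A$ [1,2]. At this temperature, the number $N_s$ of contacts of an $N$-step chain grows as

$$\langle N_s\rangle\sim N^{\phi_s},\tag{1}$$

which defines the crossover exponent. For a homogeneous wall, simulations give $\phi_s\simeq0.484$ [3,4]. The values relevant here are collected in Table I.

Much less is known for a substrate of fractal dimension $d_f$. Bouchaud and Vannimenus [5] obtained the scaling bounds

$$1-(3-d_f)\nu\le\phi_s\le d_f/3,\tag{2}$$

where $\nu=0.5875970(4)$ is the bulk size exponent [6]. The left-hand side is the known value for a substrate that does not obstruct the chain [5,7,8]. Obstruction generally matters: for a plane it raises the exponent from $0.412$ to $0.484$.

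Blavatska and Janke [9] introduced a "sieve" formed by a planar critical percolation cluster, with $d_f=91/48$. The cluster attracts the chain and blocks its passage, while the rest of the plane is open. From self-avoiding walks (SAWs) with $N\le150$ they estimated $\phi_s^{p_c}=0.425\pm0.009$, well inside the interval (2). This value is repeated in the review [10], and we know of no later determination.

| Substrate | Approach | $\phi_s$ |
|---|---|---|
| Wall | Simulation [3] | $0.484\pm0.002$ |
| Sieve | Bounds [5] | $0.351$ to $0.632$ |
| Sieve | Simulation [9] | $0.425\pm0.009$ |
| Sieve | Ideal chain (this work) | $43/96$ |
| Sieve | Swollen chain, weak coupling (this work) | $0.3511950(4)$ |

*Table I. Crossover exponents for a homogeneous wall and for the percolation sieve.*

In this work we show that the sieve attains the lower bound:

$$\phi_s^{p_c}=1-\frac{53}{48}\,\nu .\tag{3}$$

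The new step is a proof that the obstruction disappears from the large-scale problem at $T_A$. The transparency of perforated walls to diffusion is the subject of the Neumann sieve problem (see Ref. [11] and references therein). Here we must also control the self-interaction of a swollen chain.

The proof holds at weak excluded volume, the limit that defines the two-parameter theory of polymer solutions [12]. To pass from it to Eq. (3), we use the value of $d_f$ and the usual scaling of a chain without any substrate.

## II. The method

The substrate is a finite set $\mathcal C$ in the plane $\Pi=\{x_3=0\}$ of the simple cubic lattice. We write $h(x)=|x_3|$ for the distance from the plane. The proof uses only the mass bound

$$\#\{y\in\mathcal C:|y-x|\le r\}\le A\,r^{2-\kappa}\qquad\text{for all }x\text{ and }r\ge1,\tag{4}$$

with fixed $0<\kappa\le1/4$. We put $\phi_0=(1-\kappa)/2$. For percolation, $\kappa=5/48$ and $\phi_0=43/96$.

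The chain is a nearest-neighbor path $X_0=0,X_1,\dots,X_N$. Its *side* is the open half-space it visited last, initially the upper one. From a site of $\mathcal C$, the step into the opposite half-space is forbidden. All other steps are allowed. This is our formalization of the rule described in Ref. [9].

The numbers of contacts and of self-intersections are

$$N_s=\#\{n<N:X_n\in\mathcal C\},\qquad J=\#\{m<n<N:X_m=X_n\}.$$

A conformation has the Domb–Joyce weight $6^{-N}e^{N_s/T-wJ}$ with $w\ge0$ [13]. Ideal chains have $w=0$ and SAWs have $w=\infty$. The swelling is governed by $z=w\sqrt N$, and the good-solvent regime is $z\gg1$.

There are five allowed steps from a site of $\mathcal C$ and six from any other site. Let $\mathbb E$ refer to the walk that chooses uniformly among the allowed steps. It is a Markov chain in position and side, and the partition function is exactly

$$Z(t)=\mathbb E\,e^{tN_s-wJ},\qquad t=\frac1T-\ln\frac65 .\tag{5}$$

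The factor $6/5$ is familiar from Rubin's ideal chain at a wall [14].

We compare $X$ with a simple random walk $S$ that ignores the obstruction. If $L$ and $J_0$ are its numbers of contacts and self-intersections, then

$$Z_0(t)=\mathbb E\,e^{tL-wJ_0}$$

describes a fully penetrable substrate. Thermal averages at $t=0$ in the two ensembles are written $\langle\cdot\rangle$ and $\langle\cdot\rangle_0$. The second is the ensemble of a free chain.

We grow the two walks together. The walk $X$ copies each step of $S$ unless it is forbidden, in which case $X$ takes an independent, uniformly chosen allowed step. This gives the correct law for $X$, and

$$\max_{n\le N}|X_n-S_n|\le2N_s.\tag{6}$$

Below, $K$ denotes constants depending only on $\kappa$. An event is *overwhelming* if, for some $c>0$ and all large $N$, it fails with probability at most $e^{-N^c}$, uniformly over the substrates considered. We write $Y\prec B$ if $|Y|\le N^\epsilon B$ is overwhelming for each $\epsilon>0$. Polynomially many uniform bounds of this kind hold simultaneously.

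We use two standard tools. The first is Khas'minskii's lemma [15]. Let $F_k$ be the sum of a nonnegative function over the first $k$ states of a Markov chain. If $\mathbb EF_k\le B$ from every initial state, time ordering gives $\mathbb EF_k^j\le j!B^j$, so that

$$\mathbb E\,e^{F_k/2B}\le2,\qquad F_k\prec B.\tag{7}$$

If $\mathbb EF_k\le Bk^\alpha$ for all $k$ and all initial states, with fixed $0<\alpha\le1$, then for $\lambda>0$

$$\ln\mathbb E\,e^{\lambda F_N}\le K\big[1+N(\lambda B)^{1/\alpha}\big].\tag{8}$$

For $2\lambda B\le1$ this follows by applying (7) to windows of length $\lfloor(2\lambda B)^{-1/\alpha}\rfloor$. Otherwise it follows from $F_N\le BN$.

The second tool is Azuma's inequality. If the increments of a martingale starting at zero are bounded by quantities $d_n$ known before the step, then $\mathbb P(|M_N|>x,\ \sum d_n^2\le v)\le2e^{-x^2/2v}$. Hence

$$\sum_n d_n^2\prec B^2\quad\Longrightarrow\quad M_N\prec B.\tag{9}$$

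Next we bound the time that $X$ spends near the plane or near a point. These estimates also cover $S$, which is the case $\mathcal C=\emptyset$.

Off the plane, $h_n=h(X_n)$ changes by $\pm1$ with probability $1/6$ each. On the plane it increases with probability $1/5$ or $1/3$. Thus $(h_n-h_0)^2$ has drift at most $1/3$, and

$$\mathbb E(h_k-h_0)^2\le k/3.\tag{10}$$

For integer $r\ge1$, take the function equal to $h^2$ for $h\le r+1$ and continued with slope $2r+1$. Its drift is nonnegative everywhere and at least $1/5$ when $h\le r$. By (10) and (7), from any initial state,

$$\mathbb E\,\#\{n<k:h_n\le r\}\le Kr\sqrt k,\qquad \#\{n<N:h_n\le r\}\prec r\sqrt N.\tag{11}$$

Every step is horizontal with probability at least $2/3$, and the horizontal steps form a planar simple random walk. The mean time spent on any vertical line is therefore at most $K\ln N$. By (7) and a sum over dyadic shells,

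$$\#\{n<N:|X_n-x|\le r\}\prec r^2,\qquad \sum_{n<N}(1+|X_n-x|)^{-2}\prec1,\tag{12}$$

simultaneously for all $|x|\le N+1$ and $r\geq1$.

Finally, let $\nabla_ef(x)=f(x+e)-f(x)$. Let $\mathcal L_0$ be the average of $\nabla_e$ over all six steps, and $\mathcal L$ its average over the allowed ones. The Green function of $S$ satisfies $\mathcal L_0G(x)=-\delta_{x,0}$ and $G(x)=3/(2\pi|x|)+O(|x|^{-3})$ [16]. Consequently,

$$|\nabla^jG(x)|\le K(1+|x|)^{-1-j},\qquad j=0,1,2.\tag{13}$$

## III. Results

**Theorem.** *Put $\eta=\kappa/200$. There is $\delta\in(0,\eta]$, depending only on $\kappa$, for which the following holds as $N\to\infty$, uniformly over substrates obeying (4) and parameters with*

$$A\le N^\delta,\qquad z\le N^\delta,\qquad |t|N^{\phi_0}\le N^\delta.\tag{14}$$

*(i) Up to a factor $1+o(1)$, $Z(t)$ lies between $Z_0(t)$ and $Z_0(5t/3)$. In particular, $Z(0)/Z_0(0)\to1$.*

*(ii) At $t=0$,*

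$$(1-o(1))\langle L\rangle_0-N^{\phi_0-2\eta}\le\langle N_s\rangle\le\left(\tfrac53+o(1)\right)\langle L\rangle_0+N^{\phi_0-2\eta}.$$

*(iii) At $t=0$, the chain at the sieve and the free chain can be coupled so that $\max_n|X_n-S_n|\le N^{1/2-\kappa/4}$ with probability tending to one. The components of the gyration radius satisfy $\langle R_{g\perp}^2\rangle/\langle R_{g\parallel}^2\rangle\to1/2$.*

Since $z$ may grow as a power of $N$, the theorem covers chains consisting of arbitrarily many thermal blobs.

The proof has four steps. We compare the contacts of the two walks, then their self-intersections. We then bound the exponential moments and apply the Boltzmann weights. The first three steps use only $A\le N^\eta$, so their constants do not depend on $\delta$.

**Contacts.** Consider the potential

$$u(x)=\sum_{y\in\mathcal C}G(x-y).$$

It is even in $x_3$ and satisfies $\mathcal L_0u=-1_{\mathcal C}$. Summing (13) over dyadic shells with the help of (4) gives

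$$|\nabla u|\le KA(1+h)^{-\kappa},\qquad|\nabla^2u|\le KA(1+h)^{-1-\kappa}.\tag{15}$$

It follows that

$$|u(x)-u(x')|\le KA|x-x'|^{1-\kappa}.\tag{16}$$

To see this, reflect both points into the upper half-space. Then join them by a path that climbs a distance $\lceil|x-x'|\rceil$, moves horizontally, and descends.

To compute $\mathcal Lu$, put $q(y)=G(y)-G(y+e_3)$ for $y\in\Pi$. In continuous time,

$$G(x)=\int_0^\infty p_s(x_1)p_s(x_2)p_s(x_3)\,ds,$$

where $p_s$ is the kernel of a one-dimensional walk with jump rate $1/3$. It satisfies $p_s(0)-p_s(1)=-3\,\partial_sp_s(0)\ge0$. Therefore $q\ge0$ and $\sum_{y\in\Pi}q(y)=3$. Also $q(0)=1$, because $\mathcal L_0G(0)=-1$.

At $x\in\mathcal C$ the forbidden step is $\pm e_3$, and the sign does not matter for an even function. Hence $\mathcal Lu(x)=\frac15\left[6\mathcal L_0u(x)-\nabla_{e_3}u(x)\right]$, which gives

$$\mathcal Lu=-a\,1_{\mathcal C},\qquad a(x)=\frac15\Big[6-\sum_{y\in\mathcal C}q(x-y)\Big]\in\Big[\frac35,1\Big].\tag{17}$$

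Define the weighted contact number $\tilde N_s=\sum_{n<N}a(X_n)1_{\mathcal C}(X_n)$, so that $\tilde N_s\le N_s\le\frac53\tilde N_s$. The same potential now counts the contacts of both walks:

$$\tilde N_s=u(X_0)-u(X_N)+M_N,\qquad L=u(S_0)-u(S_N)+M_N'.\tag{18}$$

Here $M$ is the martingale with increments $u(X_{n+1})-u(X_n)-\mathcal Lu(X_n)$, and $M'$ is its analog for $S$.

By (6) and (11), $\mathbb E|X_k-X_0|\le K\sqrt k$. Take expectations in (18) for $k$ steps, and use (16) and Jensen's inequality. From any initial state we obtain

$$\mathbb EN_s(k)\le KAk^{\phi_0},\qquad\mathbb EL(k)\le KAk^{\phi_0}.\tag{19}$$

Thus $N_s\prec AN^{\phi_0}$. With $b=N^{-\kappa/4}$ and $\Delta=b\sqrt N$, the event

$$\max_n|X_n-S_n|\le2N_s\le\Delta\tag{20}$$

is overwhelming.

On this event we bound the increments of $M-M'$ by means of (15). If $h(S_n)>4\Delta$, both walks are off the plane and take the same step, so

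$$d_n\le KA\Delta\,h(S_n)^{-1-\kappa}.$$

Otherwise both heights are at most $5\Delta$, and

$$d_n\le KA\left[(1+h(X_n))^{-\kappa}+(1+h(S_n))^{-\kappa}\right].$$

Sum the squares over dyadic ranges of height using (11). In both cases heights of order $\Delta$ dominate, and $\sum d_n^2\prec A^2\sqrt N\,\Delta^{1-2\kappa}$. By (16), the boundary terms in (18) differ by at most $KA\Delta^{1-\kappa}$. Equation (9) therefore gives

$$\tilde N_s-L\prec AN^{\phi_0}b^{1/2-\kappa}\le N^{\phi_0-11\eta}.\tag{21}$$

**Self-intersections.** We use a lattice version of the Tanaka formula of Rosen and Yor [17]. Let $U_n(x)=\sum_{m<n}G(x-X_m)$. Then $-\mathcal L_0U_n(X_n)$ is the number of earlier visits to $X_n$. Summing the increments of $U_n(X_n)$ yields

$$J=NG(e_3)-U_N(X_N)+Q_N+\sum_{n<N}(\mathcal L-\mathcal L_0)U_n(X_n),\tag{22}$$

where the martingale $Q$ has increments $U_n(X_{n+1})-U_n(X_n)-\mathcal LU_n(X_n)$. The same formula holds for $J_0$, with a martingale $Q'$ and without the last sum.

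By (12) and (13), $\nabla U_n\prec1$ at all relevant points and times. Only contacts contribute to the last sum in (22), so it is $\prec\Delta$. Equation (13) also implies

$$|G(x)-G(x')|\le K|x-x'|\left[(1+|x|)^{-2}+(1+|x'|)^{-2}\right].$$

By (12) and (20), the boundary terms for $X$ and $S$ therefore differ by $\prec\Delta$ as well.

It remains to bound $Q-Q'$. Set $\ell=\lceil b^{1/4}N\rceil$ and $r=b^{1/2}\sqrt N$. Call a time $n$ *irregular* if at least one of the following holds:

- (a) $X$ has a contact at some time in $[n-\ell,n]$.
- (b) $|S_n-S_m|\le r$ for some $m\le n-\ell$.

In case (a), Eqs. (9) and (20) give $h(X_n)\prec\sqrt\ell$. By (11), the number of such times is $\prec\sqrt{\ell N}$, which is of order $b^{1/8}N$.

For case (b), note that $S$ moves a distance $\prec r$ in $r^2$ steps. The $r$-neighborhood of its path thus has volume $\prec(N/r^2)r^3=Nr$. The $\ell$-step transition probabilities are at most $K\ell^{-3/2}$. Given the history up to time $n-\ell$, the probability of (b) is therefore $\prec Nr\ell^{-3/2}\le b^{1/8}$.

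Within each residue class of $n$ modulo $\ell$, the indicators of (b) minus these conditional probabilities are bounded martingale increments. Their sum is $\prec\sqrt{N/\ell}$. Adding the $\ell$ classes shows that the number of times of type (b) is also $\prec b^{1/8}N$.

At an irregular time we simply use $d_n\prec1$. At a regular time the walks take the same step, and $X_n-X_m=S_n-S_m$ for $n-\ell\le m\le n$. These values of $m$ cancel exactly in the increment of $Q-Q'$. For the remaining $m$ we have $|S_n-S_m|>r\gg\Delta$, so (13) and (12) give

$$d_n\le K\Delta\sum_{m<n-\ell}|S_n-S_m|^{-3}\prec\Delta/r=b^{1/2}.$$

Altogether $\sum d_n^2\prec b^{1/8}N$, and hence

$$J-J_0\prec b^{1/16}\sqrt N=N^{1/2-\kappa/64}.\tag{23}$$

**Exponential moments.** The exceptional events in (21) and (23) must remain negligible after weighting. With $J_*=\mathbb EJ_0$, we claim that

$$\ln\mathbb E\,e^{-\lambda(J-J_*)}\le K(1+\lambda^2N\ln^4N),\qquad\lambda\ge0.\tag{24}$$

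The case $\mathcal C=\emptyset$ gives the same bound for $J_0$.

We use a dyadic decomposition, as in Ref. [18]. For each $s=2,4,\dots,2^{\lceil\log_2N\rceil}$, divide time into blocks $I$ of length $s$. Let $Y_I$ count the intersections between the two halves of $I$, ignoring times $\ge N$. Then $J=\sum_IY_I(X)$, where the sum runs over all levels.

For the free walk, condition on the first half of $I$, and let $m_0$ be its last time. This gives

$$\mathbb EY_I(S)^2\le2\sum_{m,m'}\mathbb E\big[G(S_m-S_{m_0})G(S_{m'}-S_m)\big]\le Ks,$$

where $m,m'$ range over the first half. The last step uses the Cauchy–Schwarz inequality and $\mathbb EG(S_j)^2\le K/(1+j)$.

Let $\hat Y_I$ equal $Y_I(S)$ if, throughout $I$, the walk $S$ stays within $\sqrt s\ln N$ of its position at the start of $I$. Otherwise put $\hat Y_I=0$. The discarded event is rarer than any power of $N$, so $\sum_I\mathbb E\hat Y_I\ge J_*-1$ for large $N$.

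Call $I$ *safe* if $h(X)>\sqrt s\ln N$ at its start. For a safe block $Y_I(X)\ge\hat Y_I$, since $X$ copies $S$ throughout $I$ whenever $\hat Y_I\ne0$. If $V_s$ is the number of unsafe blocks of length $s$, then

$$J-J_*\ge-1+\sum_s\Big[\sum_{\substack{|I|=s\\ I\ \text{safe}}}(\hat Y_I-\mathbb E\hat Y_I)-K\sqrt s\,V_s\Big].\tag{25}$$

Each $\hat Y_I$ is independent of the history at the start of $I$, and that history decides whether $I$ is safe. Any nonnegative variable $Y$ obeys $\mathbb Ee^{-\lambda(Y-\mathbb EY)}\le e^{\lambda^2\mathbb EY^2/2}$. Conditioning block by block, the inner sum $\Sigma_s$ in (25) therefore satisfies

$$\ln\mathbb E\,e^{-\lambda\Sigma_s}\le K\lambda^2N.$$

By (10), during an unsafe block the walk spends a mean time of at least $2s/3$ at heights up to $2\sqrt s\ln N$. By (11), the mean number of unsafe blocks among $j$ consecutive ones is then at most $K\sqrt j\ln N$. Applying (8) to the walk observed every $s$ steps gives

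$$\ln\mathbb E\,e^{K\lambda\sqrt s\,V_s}\le K(1+\lambda^2N\ln^2N).$$

Hölder's inequality over the $O(\ln N)$ terms of (25) proves (24).

**Completion of the proof.** Let $\mathcal E$ be the event on which (20) holds together with

$$|\tilde N_s-L|\le N^{\phi_0-3\eta},\qquad|J-J_0|\le N^{1/2-3\eta},\qquad R_g(S)\ge N^{1/2-\eta}.$$

The first two conditions are overwhelming by (21) and (23), as $3\eta<\kappa/64$. The third is overwhelming by (12), because at least three quarters of the monomers lie within $2R_g$ of the center of mass. Thus $\mathbb P(\mathcal E^c)\le e^{-N^c}$, with $c$ independent of $\delta$. We choose $\delta=\min(\eta,c/7)$.

Consider the weights

$$W(t)=e^{tN_s-w(J-J_*)},\qquad W_0(t)=e^{tL-w(J_0-J_*)}.$$

Under (14), Eqs. (8), (19), (24) and the Cauchy–Schwarz inequality bound the second moments of $W(t)$, $W_0(t)$ and $W_0(5t/3)$ by

$$\exp\!\big[K(N^{2\delta/\phi_0}+N^{2\delta}\ln^4N)\big]\le\exp(N^{6\delta}).$$

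Jensen's inequality bounds the means of $W_0(t)$ and $W_0(5t/3)$ from below by $\exp(-KN^{2\delta})$. Another use of Cauchy–Schwarz shows that, relative to these means, the contribution of $\mathcal E^c$ to each weight is smaller than any power of $N$.

On $\mathcal E$ we have $w|J-J_0|\le N^{-2\eta}$. Also, $N_s$ lies between $L$ and $5L/3$ up to an error $O(N^{\phi_0-3\eta})$, and $|t|$ times this error is $O(N^{-2\eta})$. So $W(t)$ lies between $W_0(t)$ and $W_0(5t/3)$ up to a factor $1+O(N^{-2\eta})$. Taking expectations proves (i) and (ii).

At $t=0$, the two normalized weights define measures on pairs $(X,S)$ whose total variation distance tends to zero. With (20), this gives the coupling in (iii). On $\mathcal E$, the squared components of the two gyration radii differ by at most $2\Delta R_g(S)+\Delta^2=o(R_g(S)^2)$. For the free chain, the ratio of their averages is $1/2$ by cubic symmetry. ∎

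**The adsorption point.** For $t\le0$, part (i) gives $\ln[Z(t)/Z_0(0)]\le o(1)$, so the chain gains no free energy from the sieve. For $t>0$, part (i) and Jensen's inequality give

$$\ln[Z(t)/Z_0(0)]\ge t\langle L\rangle_0-o(1),$$

which is large as soon as $t\gg1/\langle L\rangle_0$. In the weak-coupling limit the transition therefore lies at $T_A=1/\ln(6/5)$. Throughout the crossover, the sieve has the free energy of a penetrable substrate with $t$ multiplied by a factor between $1$ and $5/3$.

**The crossover exponent.** Now take the cluster of the origin in critical site percolation, conditioned to reach the boundary of the square $[-4N,4N]^2$. Let $\mathcal C$ be its part in $[-N,N]^2$, which contains every site the chain can reach. A bar denotes the disorder average, and $\pi(r)$ is the unconditioned probability that a site is connected to distance $r$. We use three standard facts:

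1. $\pi(r)=r^{-5/48+o(1)}$, which is the statement $d_f=91/48$. It is proved for the triangular lattice [19], and we adopt it for the square lattice as usual.
2. $\tau(y)=\mathbb P(y\in\mathcal C)$ is within constant factors of $\pi(1+|y|)$ for $y\in[-N,N]^2$ [20].
3. Without conditioning, the number of sites of $[-r,r]^2$ connected to the boundary of $[-2r,2r]^2$ exceeds $\lambda r^2\pi(r)$ with probability at most $Ke^{-\lambda/K}$ [21].

The conditioning multiplies probabilities by at most $1/\pi(4N)$. Facts 1 and 3 and a union bound thus show that (4), with $\kappa=5/48$ and $A=N^\delta$, holds with overwhelming probability. The exceptional clusters are negligible because $N_s,L\le N$.

We may therefore average part (ii) over disorder. The free ensemble does not depend on $\mathcal C$, so the quenched average factorizes exactly:

$$\overline{\langle L\rangle_0}=\sum_{y\in\Pi}\tau(y)\rho(y),\qquad\rho(y)=\sum_{n<N}\langle\delta_{S_n,y}\rangle_0.\tag{26}$$

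Here $\rho$ is the monomer density around one end of a free chain. For $z\ge1$ we take its standard scaling behavior [12] as input, in the form

$$
\begin{aligned}
\rho(y)&\le K\frac N{R^3}\Big(\frac{1+|y|}R\Big)^{1/\nu-3}e^{-|y|/R}&&\text{for all }y,\\
\rho(y)&\ge\frac N{KR^3}&&\text{for }|y|\le R,
\end{aligned}\tag{27}
$$

where $R=N^{1/2}z^{2\nu-1}=w^{2\nu-1}N^\nu$ is the coil size. Like the existence of $\nu$, this bulk law is accepted rather than rigorously proved. It involves no assumption about the substrate.

Since $1/\nu>1+\kappa$, the sum (26) is dominated by $|y|\sim R$. It equals

$$N^{1+o(1)}R^{-1-\kappa}=N^{\phi_0+o(1)}z^{-(2\nu-1)(1+\kappa)}.$$

As $(2\nu-1)(1+\kappa)<1$ and $z\le N^\eta$, this is much larger than the error term in (ii). We conclude that

$$\overline{\langle N_s\rangle}=w^{-53(2\nu-1)/48}\;N^{\,1-53\nu/48+o(1)},\qquad w^{-2}\le N\le w^{-2/(1-2\delta)}.\tag{28}$$

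This range contains arbitrarily many decades of $N$ as $w\to0$. Comparison with (1) gives

$$\phi_s^{p_c}=1-\frac{53}{48}\nu=0.3511950(4),$$

where the quoted error is that of $\nu$.

For $w=0$, Eq. (27) holds rigorously with $\nu=1/2$ and $R=\sqrt N$. The ideal chain thus has $\overline{\langle N_s\rangle}=N^{43/96+o(1)}$, with no upper limit on $N$.

**Strictly self-avoiding walks.** The theorem does not cover $N\to\infty$ at fixed $w>0$. For this case we have a renormalization-group argument, which is not a proof.

The theorem places the weakly coupled chain near the fixed point of the free swollen coil. There, a bulk operator of scaling dimension $x$ summed over $\mathcal C$ has eigenvalue $d_f-x$. Short-range randomness in its amplitude has eigenvalue $d_f/2-x$, by the Harris criterion [22]. The leading operator is the monomer density, with $x=3-1/\nu$. It yields:

- a uniform contact energy, with eigenvalue $0.598=\phi_s^{p_c}/\nu$;
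- a random contact energy, with eigenvalue $-0.350$;
- a density gradient, with eigenvalue $-0.402$.

Higher operators are more strongly irrelevant. The only relevant variable is thus the one tuned by temperature. We therefore expect a finite $w$ to shift $T_A$ without changing the exponent, and by universality we expect Eq. (3) to hold for SAWs. Their adsorption temperature is nonuniversal and is not determined here.

**Comparison with the simulation.** The estimate $0.425$ was obtained in Ref. [9] from the height of the maximum of the specific heat per monomer $c_N$. The analysis assumed that this maximum obeys the critical scaling form

$$c_N\simeq N^{2\phi_s-1}H\big((T-T_A)N^{\phi_s}\big).\tag{29}$$

For $\phi_s<1/2$ this assumption cannot hold asymptotically, as the following argument for SAWs shows.

Put $\beta=1/T$, and let $\theta(\beta)$ be the disorder-averaged fraction of contacts, so that $c_N=\beta^2\,d\theta/d\beta$. The unnormalized partition function is at most $6^N$ at $\beta=0$. It is at least $e^{\beta N}$ for every $\beta$, because the cluster contains a self-avoiding path of $N$ steps from the origin. Convexity of its logarithm gives $\theta(\beta)\ge1-(\ln6)/\beta$.

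Hence $\theta$ rises from $o(1)$ at $\beta=1/T_A$ to at least $1/2$ at $\beta=2\ln6$, and

$$\max_Tc_N\ge\frac{1-o(1)}{4T_A^2\ln6}.\tag{30}$$

For $\phi_s<1/2$, however, Eq. (29) tends to zero throughout the window $|T-T_A|=O(N^{-\phi_s})$. There is no regular background to add, since $\theta\to0$ for all $T\ge T_A$. The maximum must therefore leave the scaling window, and its height is not governed by (29). The difference between $0.425$ and Eq. (3) is thus not evidence against universality. Specific-heat peaks are also known to locate adsorption poorly at homogeneous walls [23].

## IV. Conclusions

We have proved that an attractive planar sieve of dimension below two becomes transparent at its adsorption point to a weakly self-repelling chain, including a strongly swollen one. Near this point it acts as a penetrable substrate, up to a factor between $1$ and $5/3$ in the contact energy.

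With the standard scaling of the free chain and of percolation, this fixes the crossover exponent at $\phi_s^{p_c}=1-53\nu/48=0.3511950(4)$, the lower end of the Bouchaud–Vannimenus interval. The contact number at the transition thus grows more slowly than the earlier estimate suggested.

For strictly self-avoiding walks the same value rests on universality, and it can be tested without the specific heat. Curves of $\langle R_{g\perp}^2\rangle/\langle R_{g\parallel}^2\rangle$ against temperature for increasing $N$ should intersect at a height that tends to exactly $1/2$.
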